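\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}^{\mathcal{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\inD}{\stackrel{\mathrm{d}}{\rightarrow}}

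\title{A Short Proof of Global Optimality for Greedy Experiment Selection in Active Sequential Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In adaptive testing and related problems, the next experiment is often chosen to optimize a function of the estimated Fisher information one step ahead. Li and Zhao proved that two such greedy rules, GI0 and GI1, approach the optimal design in any dimension, and that the resulting maximum likelihood estimator is strongly consistent and asymptotically normal.

We give a short proof of this theorem for both rules and all of their criteria, under their regularity conditions. The proof also gives a slightly sharper rate, and it gives asymptotic normality when the optimal design is not unique.

The main step is one trace inequality. It shows that an experiment can be selected only while its count is at most a constant times the smallest eigenvalue of the accumulated information. The counts add up to the sample size, so that eigenvalue grows linearly. Optimality then follows from a deterministic telescoping sum. Neither eigenspace perturbation nor stochastic approximation theory is needed.
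\end{abstract}

\noindent Keywords: active sequential estimation, optimal design, greedy algorithms, sequential analysis

\section{Introduction}\label{sec:intro}
When several experiments carry information about the same parameter, the data already collected can guide the choice of the next one. Two settings are typical.

\paragraph*{Computerized adaptive testing} The parameter is a vector of abilities and an experiment is a test item. The information in an item depends on the unknown abilities, so items are chosen using a running estimate \citep{chang2009,lee2026}.

\paragraph*{Sequential rank aggregation} The parameter is a vector of scores and an experiment compares two objects \citep{bradley1952}. One pair reveals only one difference of scores, so many pairs have to be combined in suitable proportions.

\medskip
A greedy rule does not plan such proportions. It picks the experiment that most reduces a criterion of the estimated covariance matrix at the next step, either exactly (GI0) or to first order (GI1). The main theorem of \citet{li2024}, their Theorem~4.3, says that the selection frequencies are nevertheless asymptotically optimal. The hard part is to keep the normalized information matrix away from singularity before the estimator is known to be consistent. Their proof of this takes eight lemmas. It sorts the counts, splits the information into a singular part and a perturbation, applies the Davis--Kahan theorem separately for two families of criteria, and solves a recursion for the ratios of consecutive counts. Convergence is then derived from modified versions of the Robbins--Siegmund and three-series theorems.

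Other work covers special cases. With a known parameter, GI1 is the vertex-direction algorithm of \citet{wynn1970} and \citet{wu1978}, that is, the method of \citet{frank1956} with step size $1/(n+1)$. With an estimated parameter, the determinant criterion with rank-one information was treated by \citet{pronzato2010} on finite design spaces, and by \citet{freise2021} on compact ones through an induction on the dimension of subspaces. \citet{lee2026} build on Li and Zhao's framework to study a weighted trace criterion in logistic item response models. \citet{mussmann2026} proves an approximation ratio for the greedy trace rule in linear regression, where the information does not depend on the parameter. We know of no proof other than Li and Zhao's that covers their whole class of rules.

Our proof has three steps. First, we bound the count of the selected experiment by a constant times a nondecreasing quantity that is comparable to the smallest eigenvalue of the accumulated information. This bound and its use are the new part of the argument, and they replace the sorting, the perturbation analysis and the recursion. Second, two tangent inequalities bound the optimality gap by the average past estimation error, along every sample path. Third, the textbook expansion of the score equation \citep[Chapter~5]{vaart1998} bounds that error.

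Several ingredients are borrowed, and are proved again here. From \citet{li2024} we take the division into exploration and exploitation, the count $r_n$ in \eqref{eq:r} and its comparison with the smallest eigenvalue, the mean value argument that puts GI0 and GI1 on the same footing, and the form of the recursion for the optimality gap. Recursions of this form are standard for Frank--Wolfe methods \citep{dunn1978}. Rank-one versions of the two elementary leverage bounds in \eqref{eq:lev} appear in the proofs of Lemmas~2.2 and~2.3 of \citet{freise2021}, who also work with an arbitrary sequence of plug-in values.

Sections~\ref{sec:problem} and~\ref{sec:method} describe the model and the rules, and Section~\ref{sec:theory} states the results. Section~\ref{sec:tools} presents the two deterministic propositions behind them, and Section~\ref{sec:discussion} concludes. Complete proofs follow in the supplement, Sections~\ref{sec:prelim} and~\ref{sec:proofs}. Results of \citet{li2024} and \citet{freise2021} are numbered as in the arXiv versions.

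\subsection{Notations}
We write $I_p$ for the identity matrix and $A\preceq B$ when $B-A$ is positive semidefinite; $A\succ0$ means that $A$ is positive definite. The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices. For $A\succ0$, $\kappa(A)$ is the ratio of the largest to the smallest eigenvalue. Gradients of functions of symmetric matrices refer to the trace inner product. We often use that $A\preceq B$ and $D\succeq0$ imply $\tr(AD)\le\tr(BD)$. The set of probability vectors on $\cA$ is $\cS$, and $\delta_a$ is the point mass at $a$.

\section{Problem Statement}\label{sec:problem}
There is a set $\cA$ of $k<\infty$ experiments. Experiment $a$ yields an observation with density $f_{\theta,a}$, where $\theta\in\Theta\subset\R^p$ has true value $\theta^*$. Let $\cF_n=\sigma(a_1,X_1,\dots,a_n,X_n)$. The experiment $a_{n+1}$ is $\cF_n$-measurable, and given $\cF_n$ the observation $X_{n+1}$ has density $f_{\theta^*,a_{n+1}}$. We write $\E_a$ for expectation under $f_{\theta^*,a}$.

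Let $\cI_a(\theta)$ be the Fisher information of experiment $a$, that is, the second moment matrix of $\nabla\log f_{\theta,a}$ under $f_{\theta,a}$. The counts, the frequencies and the weighted information are
\[
N_n(a)=|\{i\le n:a_i=a\}|,\qquad \bpi_n=N_n/n,\qquad \cI^{\pi}(\theta)=\sum_{a\in\cA}\pi(a)\cI_a(\theta).
\]
Given a criterion $\G_\theta$ on positive definite matrices, define for $\pi\in\R^{\cA}$
\[
\F_\theta(\pi)=\G_\theta\big(\{\cI^\pi(\theta)\}^{-1}\big)\quad\text{if }\cI^\pi(\theta)\succ0,
\]
and $\F_\theta(\pi)=\infty$ otherwise. The aim is to bring $\F_{\theta^*}(\bpi_n)$ down to the minimum of $\F_{\theta^*}$ over $\cS$ without knowing $\theta^*$.

\section{Methods}\label{sec:method}
The maximum likelihood estimator (MLE) $\hth_n$ is any measurable maximizer over $\Theta$ of $l_n(\theta)=n^{-1}\sum_{i\le n}\log f_{\theta,a_i}(X_i)$. Both rules start with fixed experiments $a_1,\dots,a_{n_0}$ whose total information is nonsingular at some point of $\Theta$. For $n\ge n_0$ they use a plug-in value $\theta_n\in\Theta$ and select
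\begin{align*}
\text{GI0:}\quad&a_{n+1}\in\arg\min_{a\in\cA}\ \F_{\theta_n}\Big(\frac{N_n+\delta_a}{n+1}\Big),\\
\text{GI1:}\quad&a_{n+1}\in\arg\min_{a\in\cA}\ \partial_a\F_{\theta_n}(\bpi_n).
\end{align*}
Ties are broken in any measurable way. Here $\partial_a=\partial/\partial\pi(a)$, and the chain rule gives
\begin{equation}\label{eq:grad}
\partial_a\F_\theta(\pi)=-\tr\big[\Sigma\,\nabla\G_\theta(\Sigma)\,\Sigma\,\cI_a(\theta)\big],\qquad\Sigma=\{\cI^\pi(\theta)\}^{-1}.
\end{equation}
With $\theta_n=\hth_n$ these are Algorithms~1 and~2 of \citet{li2024}. The main examples of criteria are those of \citet{kiefer1974}:
\[
\Phi_0(\Sigma)=\log\det\Sigma,\qquad \Phi_q(\Sigma)=\tr\Sigma^q\ \ (0<q<1),\qquad \Phi_q(\Sigma)=(\tr\Sigma^q)^{1/q}\ \ (q\ge1).
\]

\subsection{Early Stopping}
Put $\hS_n=\{\cI^{\bpi_n}(\hth_n)\}^{-1}$. Let $\Gamma_n$ be either $\tr\hS_n$ or $\nabla h(\hth_n)^T\hS_n\nabla h(\hth_n)$, where $h:\Theta\to\R$ has a continuous, nowhere vanishing gradient. The two stopping rules of \citet{li2024} have the form
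\begin{equation}\label{eq:stop}
\tau(c)=\min\{n\ge n_0:\Gamma_n/n\le c\},\qquad c>0.
\end{equation}

\section{Theoretical Results}\label{sec:theory}
\subsection{Regularity Conditions}
The following conditions are in force for the rest of the paper.

\begin{assumption}\label{as:1}
$\Theta$ is compact and convex, and $\theta^*$ lies in its interior.
\end{assumption}

\begin{assumption}\label{as:2}
For each $a$, the densities $f_{\theta,a}$ have a common support. For $x$ in it, $\theta\mapsto\log f_{\theta,a}(x)$ is twice continuously differentiable, and its gradient is Lipschitz with constant $\Psi_a(x)$. Both $\Psi_a$ and the score $s_a=\nabla\log f_{\theta^*,a}$ have finite second moments under $\E_a$.
\end{assumption}

\begin{assumption}\label{as:3}
Each $\cI_a$ is continuously differentiable, $\cI_a(\theta^*)=-\E_a\nabla^2\log f_{\theta^*,a}$, and $\sum_a\cI_a(\theta)\succ0$ for all $\theta\in\Theta$.
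\end{assumption}

\begin{assumption}\label{as:4}
With $M(\theta;\pi)=\sum_a\pi(a)\E_a\log f_{\theta,a}$, we have $\sup_{\theta\in\Theta}|l_n(\theta)-M(\theta;\bpi_n)|\to0$ almost surely.
\end{assumption}

\begin{assumption}\label{as:5}
One of the following holds.
\begin{enumerate}
\item $\G_\theta=\Phi_q$ for some $q\ge0$.
\item $\G_\theta$ is convex and nondecreasing for $\preceq$, and $\G_\theta(\Sigma)\to\infty$ as $\|\Sigma\|\to\infty$. The gradient $\nabla\G_\theta(\Sigma)$ is continuously differentiable in $(\theta,\Sigma)$, and $\kappa(\nabla\G_\theta(\Sigma))\le K<\infty$ for all $\theta\in\Theta$ and $\Sigma\succ0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:6}
For each $Q\subset\cA$, the matrix $\sum_{a\in Q}\cI_a(\theta)$ is nonsingular for all $\theta\in\Theta$ or for none. In the first case $Q$ is called \emph{relevant}.
\end{assumption}

\begin{assumption}\label{as:7}
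There is $c_1>0$ with $D_{\mathrm{KL}}(f_{\theta^*,a}\|f_{\theta,a})\ge c_1(\theta-\theta^*)^T\cI_a(\theta^*)(\theta-\theta^*)$ for all $a$ and $\theta$.
\end{assumption}

These are Assumptions 1--5, 6B and 7B of \citet{li2024}, without the parts that we do not use. The bound $K$ is uniform in $\theta$, as it is in the lemma of their supplement that treats this case. Their alternative Assumptions 6A and 7A are also covered. Under 6A, $\cI_a(\theta)=Z_a^TW_a(\theta)Z_a$ with $Z_a$ fixed and $W_a(\theta)\succ0$. The kernel of $\cI_a(\theta)$ is then fixed, which gives Assumption~\ref{as:6}. Under 7A, the divergence is at least a positive multiple of $\|Z_a(\theta-\theta^*)\|^2$, which gives Assumption~\ref{as:7}.

The set $\cA$ and the set of initial experiments are relevant. By continuity and compactness there are $0<\lc\le\uc<\infty$ such that
\begin{equation}\label{eq:c}
\lc I_p\preceq\sum_{a\in Q}\cI_a(\theta)\preceq\uc I_p\qquad\text{for all relevant $Q$ and all $\theta\in\Theta$.}
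\end{equation}

\subsection{Main Theoretical Results}
By Lemma~\ref{lem:crit}, $\F_{\theta^*}$ attains its minimum on $\cS$, and all minimizers $\pi^*$ have the same information matrix $\cI^*=\cI^{\pi^*}(\theta^*)\succ0$.

\begin{theorem}[Consistency, optimality and asymptotic normality]\label{thm:main}
Let the experiments be selected by GI0 or GI1 with $\theta_n=\hth_n$.
\begin{enumerate}
\item Almost surely, $\|\hth_n-\theta^*\|=o(n^{-1/2}\log n)$.
\item Almost surely,
\[
\F_{\theta^*}(\bpi_n)-\min_{\pi\in\cS}\F_{\theta^*}(\pi)=o(n^{-1/2}\log n),
\]
which is $o(n^{-\beta})$ for every $\beta<1/2$, and $\cI^{\bpi_n}(\theta^*)\to\cI^*$. If the minimizer $\pi^*$ is unique, then $\bpi_n\to\pi^*$ almost surely.
\item We have $\sqrt n(\hth_n-\theta^*)\inD\mathcal N_p(0,(\cI^*)^{-1})$. Moreover,
\[
\sqrt n\,\hS_n^{-1/2}(\hth_n-\theta^*)\inD\mathcal N_p(0,I_p),\qquad
\frac{\sqrt n\,\{g(\hth_n)-g(\theta^*)\}}{\|\hS_n^{1/2}\nabla g(\hth_n)\|}\inD\mathcal N(0,1)
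\]
for every continuously differentiable $g:\Theta\to\R$ with $\nabla g(\theta^*)\ne0$. These limits also hold with $n$ replaced by finite stopping times $\tau_j\ge n_0$, provided that $\tau_j/t_j\to1$ almost surely for some constants $t_j\to\infty$.
\end{enumerate}
\end{theorem}

Part~2 contains the main Theorem~4.3 of \citet{li2024} and their Theorem~4.7. Part~1 contains their Theorem~4.1. Part~3 contains their Theorems~4.4 and~4.5, which assume in addition that $\pi^*$ is unique. The corresponding statement about risk follows quickly.

\begin{corollary}[Asymptotic risk]\label{cor:risk}
In Theorem~\ref{thm:main}, let $\G_\theta(\Sigma)=\tr(H_\theta\Sigma)$. Let the loss $L(\theta^*,\cdot)\ge0$ be twice continuously differentiable on $\Theta$, with value $0$ and Hessian $2H_{\theta^*}$ at $\theta^*$. Suppose that for some $\alpha>0$ and $\nu>2$ we have $-\nabla^2\log f_{\theta,a}(x)\succeq\alpha\cI_a(\theta^*)$ and $\E_a\|s_a\|^{\nu}<\infty$ for all $\theta$, $a$ and $x$ in the support. Then
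\[
n\,\E L(\theta^*,\hth_n)\to\min_{\pi\in\cS}\tr\big[H_{\theta^*}\{\cI^\pi(\theta^*)\}^{-1}\big].
\]
\end{corollary}

This recovers part~2 of their Theorem~4.8. The concavity condition there bounds $-\nabla^2\log f_{\theta,a}$ below by a positive multiple of $Z_a^TZ_a$, and so implies ours.

\subsection{Theoretical Results for Early Stopping}
\begin{corollary}[Inference after stopping]\label{cor:stop}
In Theorem~\ref{thm:main}, let $\tau_j=\tau(c_j)$ be given by \eqref{eq:stop}, where $c_j\downarrow0$. Then $\tau_j<\infty$ and $\hth_{\tau_j}\to\theta^*$ almost surely, and the limits in part~3 hold along $\tau_j$.
\end{corollary}

This contains Theorem~4.11 of \citet{li2024}. Their Theorem~4.10, on consistency along any times that tend to infinity, is immediate from part~1.

\section{Analytical Tools and an Outline of the Proof of Theorem~\ref{thm:main}}\label{sec:tools}
The two propositions below are deterministic. They hold for GI0 and GI1 run with an \emph{arbitrary} sequence $\theta_n\in\Theta$, and their constants do not depend on that sequence.

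\subsection{Exploration}
Define
\begin{equation}\label{eq:r}
r_n=\max_{Q\text{ relevant}}\ \min_{a\in Q}N_n(a),
\end{equation}
which \citet{li2024} denote by $n_I$. It is nondecreasing in $n$, and $r_n\ge1$ for $n\ge n_0$.

\begin{proposition}\label{prop:explore}
There is a constant $C_0$ such that
\begin{equation}\label{eq:key}
N_n(a_{n+1})\le C_0\,r_n\qquad\text{for all }n\ge n_0.
\end{equation}
Consequently $n\le k(C_0+n_0)r_n$ and, with $\eta=\lc/\{k(C_0+n_0)\}$,
\begin{equation}\label{eq:eta}
\cI^{\bpi_n}(\theta)\succeq\eta I_p\qquad\text{for all }n\ge n_0\text{ and }\theta\in\Theta.
\end{equation}
\end{proposition}

The reason is easiest to see for GI1 with $\Phi_0$. Let $A=n\cI^{\bpi_n}(\theta_n)$, whose smallest eigenvalue is of order $r_n$. The rule maximizes the leverage $\tr(A^{-1}\cI_a(\theta_n))$. The leverage of $a$ is at most $p/N_n(a)$, while some experiment has leverage at least of order $1/r_n$. This forces \eqref{eq:key}. The general case needs only the mean value theorem and H\"older's inequality in addition.

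\subsection{Exploitation}
Let $\Delta_n=\F_{\theta^*}(\bpi_n)-\min_{\cS}\F_{\theta^*}$ be the optimality gap.

\begin{proposition}\label{prop:exploit}
There is a constant $C$ such that, for all $n\ge n_0$,
\[
n\Delta_n\le n_0\Delta_{n_0}+C\sum_{m=n_0}^{n-1}\Big(\frac1m+\|\theta_m-\theta^*\|\Big).
\]
\end{proposition}

Probability enters only after these two steps. The bound \eqref{eq:eta} gives the rate of the MLE, and inserting that rate in Proposition~\ref{prop:exploit} gives the rate of the design.

\section{Conclusion and Further Discussion}\label{sec:discussion}
The optimality of GI0 and GI1 rests on the count bound \eqref{eq:key} and on convexity. The argument recovers the asymptotic results of \citet{li2024} about these two rules. Their results about arbitrary selection rules, namely Theorem~4.2 and the lower bounds in Theorems~4.8(1) and~4.9, are neither used nor reproved here.

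The proof uses that $\cA$ is finite and that the criterion has a positive definite gradient. It therefore does not cover item pools without repetition, or criteria that give no weight to nuisance parameters. Both lie outside Li and Zhao's theorem as well, and are discussed by \citet{lee2026}.

\section*{Supplement}

\section{Preliminary Results and Supporting Lemmas}\label{sec:prelim}
We use the following textbook facts. If $\varphi$ is real analytic on $(0,\infty)$, then $A\mapsto\tr\varphi(A)$ is smooth on positive definite matrices, has gradient $\varphi'(A)$, and is strictly convex when $\varphi$ is. For $q\ge1$, $\Phi_q$ is a Schatten norm and hence convex. See \citet[Chapters IV and V]{bhatia1997} and \citet[Section~2.2]{carlen2010}.

We also use the martingale central limit theorem \citep[Corollary~3.1]{hall1980}. It says that if $\xi_{j,i}$ is an array of square integrable martingale differences with $\sum_i\E(\xi_{j,i}^2\mid\cF_{i-1})\to\sigma^2$, a constant, and $\sum_i\E(\xi_{j,i}^21\{|\xi_{j,i}|>\varepsilon\}\mid\cF_{i-1})\to0$ for each $\varepsilon>0$, both in probability, then $\sum_i\xi_{j,i}\inD\mathcal N(0,\sigma^2)$.

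The first lemma records all that we need about the criterion. Its second part is classical in design theory \citep{pukelsheim2006}.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item There are $q\ge0$ and $K\ge1$ such that, for every $\theta\in\Theta$ and $\Sigma\succ0$, some $\gamma>0$ satisfies
\begin{equation}\label{eq:sandwich}
\gamma\,\Sigma^{q+1}\preceq\Sigma\,\nabla\G_\theta(\Sigma)\,\Sigma\preceq K\gamma\,\Sigma^{q+1}.
\end{equation}
\item The function $\F_{\theta^*}:\cS\to(-\infty,\infty]$ is convex and continuous. It has a finite minimum, and all its minimizers have the same information matrix at $\theta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $\Phi_q$ is a positive multiple of $\Sigma^{q-1}$, so \eqref{eq:sandwich} holds with $K=1$. In case~2 of Assumption~\ref{as:5}, the gradient is positive semidefinite by monotonicity and has condition number at most $K$. Take $q=1$ and let $\gamma$ be its smallest eigenvalue.

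For part~2, put $u(A)=\G_{\theta^*}(A^{-1})$. In every case $u(A)\to\infty$ as $A$ tends to a singular matrix, so $\F_{\theta^*}$ is continuous. It is finite at the uniform vector. It remains to show that $u$ is strictly convex. For $\Phi_q$ with $q<1$, we have $u(A)=\tr\varphi(A)$ with $\varphi(x)=-\log x$ or $x^{-q}$, which are strictly convex. In the other cases $\G_{\theta^*}$ is convex with positive definite gradient. Let $A$ be the midpoint of distinct $A_0,A_1\succ0$. Diagonalizing both by one congruence shows that $D=\frac12(A_0^{-1}+A_1^{-1})-A^{-1}$ is positive semidefinite and nonzero. Hence $\frac12\{u(A_0)+u(A_1)\}\ge\G_{\theta^*}(A^{-1}+D)>u(A)$.
\end{proof}

The second lemma records all that we need about the rules.

\begin{lemma}\label{lem:rule}
Under GI0 or GI1, for every $n\ge n_0$ and $b\in\cA$ there is $w\in\cS$ such that
\[
\partial_{a_{n+1}}\F_{\theta_n}(\tpi)\le\partial_b\F_{\theta_n}(\tpi)\qquad\text{at }\ \tpi=\frac{N_n+w}{n+1}.
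\]
\end{lemma}

\begin{proof}
For GI1 take $w=\bpi_n$, so that $\tpi=\bpi_n$. For GI0 let $w=t\delta_{a_{n+1}}+(1-t)\delta_b$. The value $\F_{\theta_n}(\tpi)$ is no larger at $t=1$ than at $t=0$, so its derivative in $t$ is nonpositive at some $t\in(0,1)$.
\end{proof}

\begin{lemma}\label{lem:slln}
If $\E_a\phi_a^2<\infty$ for all $a$, then $\sum_{i\le n}\{\phi_{a_i}(X_i)-\E_{a_i}\phi_{a_i}\}=o(\sqrt n\log n)$ almost surely.
\end{lemma}

\begin{proof}
The summands are martingale differences with bounded variances. Dividing the $i$th by $\sqrt i\log(i+1)$ gives a martingale that is bounded in $L^2$ and so converges almost surely. Apply Kronecker's lemma.
\end{proof}

\section{Proofs of the Theoretical Results}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:explore}}
By \eqref{eq:c} and \eqref{eq:r},
\begin{equation}\label{eq:lower}
n\,\cI^{\bpi_n}(\theta)\succeq\lc\,r_nI_p\qquad\text{for all }\theta\in\Theta.
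\end{equation}
Fix $n\ge n_0$. Write $a=a_{n+1}$ and $r=r_n$, and evaluate all information matrices at $\theta_n$.

The experiments with count greater than $r$ do not form a relevant set, so their information matrices all annihilate some unit vector $v$. The other counts are at most $r$, and so $v^T(n\cI^{\bpi_n})v\le\uc r$. Since $\cA$ is relevant, some $b\in\cA$ has $v^T\cI_bv\ge\lc/k$. Take $w$ and $\tpi$ from Lemma~\ref{lem:rule} for this $b$, and put
\[
B=(n+1)\cI^{\tpi}=n\cI^{\bpi_n}+\cI^w.
\]
Then $B\succeq\lc rI_p$ and $v^TBv\le\uc r+\uc\le2\uc r$.

Consider the leverages $d_a=\tr(B^{-1}\cI_a)$ and $d_b=\tr(B^{-1}\cI_b)$. We have $N_n(a)\cI_a\preceq B$. We also have $\cI_b\preceq d_bB$, because $B^{-1/2}\cI_bB^{-1/2}$ is positive semidefinite with trace $d_b$. Therefore
\begin{equation}\label{eq:lev}
N_n(a)\,d_a\le p,\qquad d_b\ge\frac{v^T\cI_bv}{v^TBv}\ge\frac{\lc}{2k\uc\,r}.
\end{equation}
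The two leverages are linked by
\begin{equation}\label{eq:chain}
(p\uc)^{-q}\,d_b^{\,q+1}\le\tr(B^{-q-1}\cI_b)\le K\tr(B^{-q-1}\cI_a)\le K(\lc r)^{-q}\,d_a.
\end{equation}
The first inequality is H\"older's, $(\sum_i x_i\mu_i)^{q+1}\le(\sum_i x_i)^q\sum_i x_i\mu_i^{q+1}$. Here the $\mu_i$ are the eigenvalues of $B^{-1}$, the $x_i\ge0$ are the diagonal entries of $\cI_b$ in an orthonormal eigenbasis of $B$, and $\sum_ix_i=\tr\cI_b\le p\uc$. The second is Lemma~\ref{lem:rule}, read through \eqref{eq:grad} and \eqref{eq:sandwich} at $\Sigma=(n+1)B^{-1}$. The third follows from $B\succeq\lc rI_p$.

Multiply \eqref{eq:chain} by $N_n(a)$ and insert \eqref{eq:lev}. This gives
\[
N_n(a)\le Kp\Big(\frac{p\uc}{\lc r}\Big)^{q}\Big(\frac{2k\uc r}{\lc}\Big)^{q+1}\le C_0\,r,\qquad C_0=K\big(2kp\,\uc^2/\lc^2\big)^{q+1},
\]
which is \eqref{eq:key}.

Every count is at most $n_0$ at time $n_0$. A count that increases at a later time $m+1$ becomes at most $C_0r_m+1$. Since $r_n$ is nondecreasing and at least $1$, every count at time $n$ is at most $(C_0+n_0)r_n$. Summing over $\cA$ gives $n\le k(C_0+n_0)r_n$, and \eqref{eq:lower} then gives \eqref{eq:eta}.\qed

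\subsection{Proof of Proposition~\ref{prop:exploit}}
The set $\mathcal K=\{\pi\in\cS:\cI^\pi(\theta)\succeq\frac\eta2I_p\text{ for all }\theta\in\Theta\}$ is compact and convex. The derivatives \eqref{eq:grad} are continuously differentiable in $(\theta,\pi)$, so they are Lipschitz on $\Theta\times\mathcal K$. By \eqref{eq:eta}, $\bpi_{n+1}$ and every point $\tpi$ of Lemma~\ref{lem:rule} lie in $\mathcal K$. Also $\|\tpi-\bpi_{n+1}\|\le2/n$. Put $y=\nabla\F_{\theta^*}(\bpi_{n+1})$. Lemma~\ref{lem:rule} now gives a constant $C$ such that
\[
y(a_{n+1})\le y(b)+\varepsilon_n\quad\text{for all }b\in\cA,\qquad\varepsilon_n=C\big(n^{-1}+\|\theta_n-\theta^*\|\big).
\]
Let $\pi^*$ be any minimizer. By convexity,
\[
\Delta_{n+1}-\Delta_n\le\langle y,\bpi_{n+1}-\bpi_n\rangle,\qquad\Delta_{n+1}\le\langle y,\bpi_{n+1}-\pi^*\rangle.
\]
Add $n$ times the first inequality to the second. Since $(n+1)\bpi_{n+1}-n\bpi_n=\delta_{a_{n+1}}$, we get
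\[
(n+1)\Delta_{n+1}-n\Delta_n\le\langle y,\delta_{a_{n+1}}-\pi^*\rangle\le\varepsilon_n.
\]
Summing over $n$ proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Both propositions apply along each sample path with $\theta_n=\hth_n$.

\paragraph*{Part 1} By \eqref{eq:eta}, Assumption~\ref{as:7}, the inequality $l_n(\hth_n)\ge l_n(\theta^*)$ and Assumption~\ref{as:4}, almost surely
\[
c_1\eta\|\hth_n-\theta^*\|^2\le M(\theta^*;\bpi_n)-M(\hth_n;\bpi_n)\le2\sup_{\theta\in\Theta}|l_n(\theta)-M(\theta;\bpi_n)|\to0.
\]
So for large $n$ the MLE is interior and $\nabla l_n(\hth_n)=0$. This equation reads
\begin{equation}\label{eq:score}
J_n(\hth_n-\theta^*)=\frac{S_n}{n},\qquad S_n=\sum_{i\le n}s_{a_i}(X_i),\quad J_n=-\int_0^1\nabla^2l_n\big(\theta^*+t(\hth_n-\theta^*)\big)\,dt.
\end{equation}
The scores are centered. Indeed, Taylor's formula gives
\[
0\le D_{\mathrm{KL}}(f_{\theta^*,a}\|f_{\theta,a})\le-(\theta-\theta^*)^T\E_as_a+\tfrac12\|\theta-\theta^*\|^2\,\E_a\Psi_a
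\]
for all $\theta$ near $\theta^*$, which forces $\E_as_a=0$. By Lemma~\ref{lem:slln}, $S_n=o(\sqrt n\log n)$ almost surely.

We claim that
\begin{equation}\label{eq:hess}
J_n-\cI^{\bpi_n}(\theta^*)\to0\quad\text{almost surely.}
\end{equation}
At interior points $\|\nabla^2\log f_{\theta,a}\|\le\Psi_a$, so Lemma~\ref{lem:slln} and Assumption~\ref{as:3} give $\nabla^2l_n(\theta^*)+\cI^{\bpi_n}(\theta^*)\to0$. For small $\varepsilon>0$ let
\[
\omega_a^\varepsilon(x)=\sup_{\|\theta-\theta^*\|\le\varepsilon}\|\nabla^2\log f_{\theta,a}(x)-\nabla^2\log f_{\theta^*,a}(x)\|\le2\Psi_a(x).
\]
Consistency and Lemma~\ref{lem:slln} give $\limsup_n\|J_n+\nabla^2l_n(\theta^*)\|\le\max_a\E_a\omega_a^\varepsilon$ almost surely. The right side tends to $0$ with $\varepsilon$ by dominated convergence, which proves \eqref{eq:hess}. By \eqref{eq:eta}, $J_n\succeq\frac\eta2I_p$ for large $n$, and part~1 follows from \eqref{eq:score}.

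\paragraph*{Part 2} By part~1, the sum in Proposition~\ref{prop:exploit} is $o(\sqrt n\log n)$ almost surely. Hence $\Delta_n=o(n^{-1/2}\log n)$. By continuity, every limit point of $\bpi_n$ in the compact set $\cS$ minimizes $\F_{\theta^*}$. Therefore $\cI^{\bpi_n}(\theta^*)\to\cI^*$, and $\bpi_n\to\pi^*$ when the minimizer is unique.

\paragraph*{Part 3} Fixed sample sizes are the case $\tau_j=t_j=j$, so we treat stopping times. For $z\in\R^p$ let
\[
\xi_{j,i}=t_j^{-1/2}\,z^Ts_{a_i}(X_i)\,1\{i\le\tau_j\},\qquad1\le i\le2t_j.
\]
These are martingale differences because $\{i\le\tau_j\}\in\cF_{i-1}$. Almost surely $\tau_j\le2t_j$ for large $j$. Then $\sum_i\xi_{j,i}=z^TS_{\tau_j}/\sqrt{t_j}$, and by part~2 the conditional variances add up to
\[
\frac{\tau_j}{t_j}\,z^T\cI^{\bpi_{\tau_j}}(\theta^*)z\to z^T\cI^*z.
\]
The Lindeberg sum is at most $2\max_a\E_a[(z^Ts_a)^21\{|z^Ts_a|>\varepsilon\sqrt{t_j}\}]$, which tends to $0$. The martingale central limit theorem and the Cram\'er--Wold device give $S_{\tau_j}/\sqrt{\tau_j}\inD\mathcal N_p(0,\cI^*)$. By \eqref{eq:hess} and parts~1 and~2, both $J_n$ and $\hS_n^{-1}$ tend to $\cI^*$ almost surely. The three limits follow from \eqref{eq:score}, Slutsky's theorem and the delta method.\qed

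\subsection{Proofs of Corollaries~\ref{cor:risk} and~\ref{cor:stop}}
\begin{proof}[Proof of Corollary~\ref{cor:risk}]
By \eqref{eq:eta}, $-\nabla^2l_n\succeq\alpha\eta I_p$ on $\Theta$ for all $n\ge n_0$. Together with $l_n(\hth_n)\ge l_n(\theta^*)$, this gives
\[
\sqrt n\,\|\hth_n-\theta^*\|\le\frac{2}{\alpha\eta}\,\frac{\|S_n\|}{\sqrt n}.
\]
For martingale differences $\xi_i$, Burkholder's inequality \citep[Theorem~2.10]{hall1980} and Minkowski's inequality give $\|\sum_i\xi_i\|_{L^\nu}^2\le C_\nu\sum_i\|\xi_i\|_{L^\nu}^2$. So the right side above is bounded in $L^\nu$. By Taylor's formula $L(\theta^*,\theta)$ is at most a constant times $\|\theta-\theta^*\|^2$, so $nL(\theta^*,\hth_n)$ is uniformly integrable. By Theorem~\ref{thm:main} it converges in distribution to $V^TH_{\theta^*}V$ with $V\sim\mathcal N_p(0,(\cI^*)^{-1})$. Its mean therefore tends to $\tr[H_{\theta^*}(\cI^*)^{-1}]=\min_{\cS}\F_{\theta^*}$.
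\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stop}]
Each $\Gamma_n$ is positive, and by Theorem~\ref{thm:main} $\Gamma_n$ tends almost surely to a constant $\Gamma>0$. So $\tau_j$ is finite and tends to infinity, and $\hth_{\tau_j}\to\theta^*$. Once $\tau_j>n_0$, the definition \eqref{eq:stop} gives $\Gamma_{\tau_j}\le c_j\tau_j<\Gamma_{\tau_j-1}+c_j$. Hence $c_j\tau_j\to\Gamma$, and part~3 applies with $t_j=\Gamma/c_j$.
\end{proof}

\end{document}
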